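# Colored closest pairs in rectangles: near-logarithmic query time, or linear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We preprocess $n$ colored points in the plane so that a $(1+\varepsilon)$-approximate closest bichromatic pair in a query rectangle can be reported, under any monotone norm. We obtain $O(\varepsilon^{-1}n\log n)$ space with $O(\log^{1+\delta}n)$ query time, independent of $\varepsilon$. We also obtain $O(n)$ space with $\varepsilon^{-2}\log^{O(1)}n$ query time, where $\varepsilon$ is part of the query. The same method improves the bounds for the exact uncolored problem.

## 1. Introduction

Let $S$ be a set of $n$ distinct points in the plane, colored with any number of colors. Let $\|\cdot\|$ be a *monotone* norm: $\|(x,y)\|\le\|(x',y')\|$ whenever $|x|\le|x'|$ and $|y|\le|y'|$. A query is a rectangle $R=[x_1,x_2]\times[y_1,y_2]$. Let $\Delta$ be the minimum length of a bichromatic pair in $S\cap R$. For $0<\varepsilon\le1$, we must return a bichromatic pair in $S\cap R$ of length at most $(1+\varepsilon)\Delta$, or report that there is no bichromatic pair.

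### Previous results

Xue [14] introduced this problem and gave the two structures listed below, leaving efficient preprocessing open. I know of no later improvement. The 2025 account in [3] still refers to [14] for the colored problem.

For the exact uncolored Euclidean problem, the best bounds I know are $O(n\log^2n)$ space and $O(\log^2n)$ query time, due to Xue, Li, Rahul and Janardan [15]. Bae and Smid [2] obtained $O(n\log n)$ space and $O(\log n)$ time for rectangles of bounded aspect ratio. With linear space, Biniaz et al. [3] obtained $O(n^{1/2+\delta})$ time for the special case of vertical strips.

### New results

Throughout, $0<\delta<1$ is an arbitrary constant.

| Result | Space | Query time |
|---|---|---|
| Xue [14] | $O(\varepsilon^{-1}n\log^4n)$ | $O(\log^4n+\varepsilon^{-1}\log^3n+\varepsilon^{-2}\log n)$ |
| Xue [14] | $O(\varepsilon^{-1}n\log^3n)$ | $O(\log^5n+\varepsilon^{-1}\log^4n+\varepsilon^{-2}\log^2n)$ |
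| **Theorem 1(a)** | $O(\varepsilon^{-1}n\log n)$ | $O(\log^{1+\delta}n)$ |
| **Theorem 1(b)** | $O(\varepsilon^{-1}n\log^{2+\delta}n)$ | $O(\log n)$ |
| **Theorem 1(c)** | $O(\varepsilon^{-1}n\log^2n)$ | $O(\log^2n)$ |
| **Theorem 2** | $O(n)$ | $\varepsilon^{-2}\log^{O(1)}n$ |

**Theorem 1.** For every $0<\varepsilon\le1$ there are structures with bounds (a), (b) and (c). Structure (c) uses no word packing and can be built deterministically in $\varepsilon^{-1}n\log^{O(1)}n$ time.

Each of the three improves both structures of [14] in both space and query time.

**Theorem 2.** There is one structure of size $O(n)$ that answers any query $(R,\varepsilon)$ in $\varepsilon^{-2}\log^{O(1)}n$ time.

**Theorem 3.** For uncolored points, the exact closest pair in a query rectangle can be found with any of the following bounds:

- $O(n\log n)$ space and $O(\log^{1+\delta}n)$ time;
- $O(n\log^{2+\delta}n)$ space and $O(\log n)$ time;
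- $O(n)$ space and $\log^{O(1)}n$ time.

**Model.** We use the real RAM with $\Theta(\log n)$-bit integer words and constant-time evaluation of the norm. Queries are deterministic, their bounds are worst-case, and they never round a real number. The preprocessing bound in (c) assumes floor and binary logarithm operations, as is usual for quadtrees. I claim no preprocessing bound for the other structures. The constants and the unspecified logarithmic exponents are large and have not been optimized.

**Approach and credit.** We select $O(\varepsilon^{-1}n\log n)$ candidate pairs. They answer a query unless the optimal pair is within $O(\Delta)$ of a corner of $R$. Near a corner, the problem reduces to a constant number of uncolored problems on a grid. For linear space, we recompute candidates on demand and search them by function inversion.

Candidate pairs were used in [13, 14, 15]. Separate treatment of the corners appears in [2]. The radii in Section 3 are in the spirit of measured descent [9]. Searching implicit sets by function inversion is due to Aronov, Cardinal, Dallant and Iacono [1].

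## 2. Range-searching tools

Rescale the axes so that $\|(1,0)\|=\|(0,1)\|=1$, and write $d(p,q)=\|p-q\|_\infty$. Monotonicity and the triangle inequality give
$$d(p,q)\le\|p-q\|\le\|p-q\|_1\le2d(p,q).$$
The coordinates of $p$ are $x_p,y_p$. Ties are broken by index.

We use three known results.

**(F1)** A one- or two-dimensional array with $m$ entries has an $O(m)$-space structure returning the minimum of any contiguous subarray in $O(1)$ time [16].

**(F2)** For $m$ weighted points in the plane, the lightest point in a query quadrant can be found with $O(m)$ space in $O(\log m)$ time. This is point location in an orthogonal subdivision of linear size (see [15]), which can be built in $O(m\log m)$ time. For coordinates in $\{1,\dots,U\}$, Chan's point-location structure [4] gives $O(\log\log U)$ time with the same space.

**(F3)** For $m$ points in $\mathbb R^4$, consider boxes bounded on both sides in one coordinate and on one side in each other coordinate. The $k$ points in such a *five-sided* box can be reported in $O(\log^{1+\delta}m+k\log^\delta m)$ time with $O(m)$ space (Nekrich [12]).

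An *extreme query* specifies a rectangle, whose sides may be open or infinite, and one of the functions $\pm x,\pm y,\pm x\pm y$. It returns the minimizing point $p$ of $S$ in the rectangle, and the minimizing point there whose color differs from that of $p$. These two points determine the minimizer avoiding any one prescribed color. Answers for disjoint sets can therefore be merged in constant time.

**Lemma 1.** Extreme queries can be answered in $O(\log n)$ time with $O(n\log n)$ space.

*Proof.* A range tree with fractional cascading reduces a query to $O(\log n)$ subarrays. We handle each in constant time.

For a position $i$ of a stored array, let $L(i)$ be the nearest position to its left with smaller value, if there is one. Mark $i$ if the colors at $i$ and $L(i)$ differ.

Find the position $m$ of the subarray's minimum by (F1). For $i>m$ in the subarray, the sequence $i,L(i),L(L(i)),\dots$ has decreasing values and reaches $m$. If $i$ and $m$ differ in color, the sequence meets a marked position before reaching $m$. Conversely, let $i$ be the marked position of least value to the right of $m$ in the subarray. Then $L(i)$ has the color of $m$, so $i$ does not.

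Hence one range-minimum query on the marked values finds the best differently colored point to the right of $m$. The left side is symmetric. ∎

**Lemma 2.** For $N$ weighted points in $\mathbb R^3$, the lightest point in a range $[\alpha,\beta]\times[\gamma,\infty)\times(-\infty,\gamma']$ can be found with:

- (a) $O(N)$ space and $O(\log^{1+\delta}N)$ time;
- (b) $O(N\log^{1+\delta}N)$ space and $O(\log N)$ time;
- (c) $O(N\log N)$ space and $O(\log^2N)$ time, without word packing.

*Proof.* Replace coordinates and weights by ranks, at an additive query cost of $O(\log N)$.

For (c), use a binary range tree on the first coordinate, with (F2) at each node.

For (b), use degree $\Theta(\log^{\delta/2}N)$ and store (F2) for every contiguous range of children. A query makes $O(\log N/\log\log N)$ searches, each costing $O(\log\log N)$.

For (a), treat the weight as a fourth coordinate and call the resulting set $P_0$. We use the sampling argument for $\epsilon$-nets [7]. Obtain $P_{t+1}$ by keeping each point of $P_t$ independently with probability $1/2$, and stop at $h=\lceil\log_2\log_2N\rceil$. Five-sided boxes cut out $O(N^5)$ distinct subsets. For large $N$, Chernoff and union bounds show that with positive probability:

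- $|P_t|\le2N/2^t$ for all $t\le h$;
- for all $t<h$, every five-sided box missing $P_{t+1}$ contains at most $7\log_2N$ points of $P_t$.

Fix such samples and store each by (F3). Also store $P_h$ in the binary range tree above, using Chan's structure at the nodes. The total space is $O(N)$.

A query first finds its answer in $P_h$, in $O(\log N\log\log N)$ time. Suppose the answer in $P_{t+1}$ has weight $w$, with $w=\infty$ if there is none. Report the points of $P_t$ in the range with weight less than $w$. There are $O(\log N)$ of them, and they determine the answer in $P_t$. The total time is $O(\log^{1+\delta}N\log\log N)$. Using $\delta/2$ in place of $\delta$ proves (a). ∎

## 3. Candidates and corners

For $a\in S$ and $1\le i\le\lfloor\log_2n\rfloor$, let $r_i(a)$ be the least $r$ such that at least $2^i$ points $p\in S$ satisfy $d(a,p)\le r$. This radius equals $d(a,p)$ for some $p\ne a$.

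**Lemma 3.** Every pair of distinct points of $S$ can be labeled $a,b$ so that, for some $i$,
$$\tfrac12d(a,b)\le r_i(a)\le\tfrac32d(a,b).$$

*Proof.* Put $D=d(a,b)$. The open $d$-balls of radius $D/2$ about the two points are disjoint. Label the points so that the ball about $a$ contains $m$ points of $S$ and the other contains at least $m$. Choose $i$ with $m<2^i\le2m$. Then $r_i(a)\ge D/2$. The ball of radius $3D/2$ about $a$ contains both balls, so $r_i(a)\le3D/2$. ∎

Call such an $a$ an *owner* of the pair, with *radius* $r_i(a)$.

Let $K$ be the power of two with $64/\varepsilon\le K<128/\varepsilon$. For each $a$, each $i$ and each $1\le j\le2K$, put $\omega=j\,r_i(a)/K$. Let $b'$ be the lowest point of $S$ in
$$[x_a-\omega,x_a+\omega]\times[y_a,\infty)$$
whose color differs from that of $a$. If $b'$ exists, call $(a,b')$ an *up-candidate*. Define down-, left- and right-candidates symmetrically. There are $O(Kn\log n)$ candidates.

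An *up-probe with margin $\mu$* returns the shortest up-candidate $(p,q)$ satisfying
$$x_1+\mu\le x_p\le x_2-\mu,\qquad y_p\ge y_1,\qquad y_q\le y_2. \tag{1}$$
This is a query of Lemma 2 on the points $(x_p,y_p,y_q)$, weighted by length. The other three probes are symmetric. Since $y_p\le y_q$,
$$\text{an up-candidate satisfying (1), of length at most }\mu,\text{ lies in }R. \tag{2}$$

For the analysis, fix an optimal pair $\{a,b\}$ in $R$, with owner $a$.

**Lemma 4.** Suppose $\mu\ge2\Delta$ and $d(a,c)\ge\mu$ for every corner $c$ of $R$. Then one of the four probes with margin $\mu$ returns a bichromatic pair in $R$ of length at most $(1+\frac{3}{2K})\Delta$.

*Proof.* The point $a$ is at distance at least $\mu$ from both vertical sides, or from both horizontal sides. Otherwise it would be closer than $\mu$ to a corner. By symmetry, assume the former and assume $y_b\ge y_a$.

Let $r=r_i(a)$ be the owner's radius. Since $|x_b-x_a|\le2r$, some $1\le j\le2K$ gives
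$$|x_b-x_a|\le\omega\le|x_b-x_a|+r/K.$$
The corresponding candidate $(a,b')$ exists and has $y_a\le y_{b'}\le y_b$, so it satisfies (1). By monotonicity,
$$\|a-b'\|\le\|(\omega,y_b-y_a)\|\le\Delta+r/K\le(1+\tfrac{3}{2K})\Delta\le\mu.$$
The probe's answer is no longer than this, and it lies in $R$ by (2). ∎

We choose margins as follows. For each corner $c$, one extreme query finds two points:

- $p_c$, the point of $S\cap R$ nearest to $c$ in the $\ell_1$ norm;
- $q_c$, the $\ell_1$-nearest point of $S\cap R$ whose color differs from that of $p_c$.

If either does not exist, $R$ has no bichromatic pair and we stop. Otherwise put
$$\rho_c=\|q_c-c\|_1,\qquad \rho=\min_c\rho_c,\qquad \mathcal M=\{\rho/4,\rho/2,\rho,2\rho,4\rho\}.$$

**Lemma 5.** At least one of the following holds.

- *Probe case:* some $\mu\in\mathcal M$ satisfies the hypotheses of Lemma 4.
- *Corner case:* there is a corner $c$ such that, for every owner $o$ of $\{p_c,q_c\}$ with radius $r$ and every $s\in(r/2,r]$,
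$$s<15\Delta,\qquad d(a,o)<80s,\qquad d(b,o)<80s.$$

*Proof.* For every corner, $\Delta\le\|p_c-q_c\|\le2\rho_c$. Hence there is a least $\mu\in\mathcal M$ with $\mu\ge2\Delta$. If the probe case fails, then $d(a,c)<\mu$ for some corner $c$, and so $d(b,c)<\mu+\Delta$.

One of $a,b$ differs in color from $p_c$. Therefore
$$\rho\le\rho_c<2(\mu+\Delta)\le3\mu.$$
Thus $\mu\ne\rho/4$. Minimality of $\mu$ gives $\mu<4\Delta$, and hence $\rho_c<10\Delta$.

The points $a,b,p_c,q_c$ lie in one quadrant at $c$, each at $d$-distance less than $10\Delta$ from $c$. Their pairwise $d$-distances are therefore less than $10\Delta$. Also $d(p_c,q_c)\ge\Delta/2$, because this pair is bichromatic and lies in $R$. It follows that $\Delta/4\le r<15\Delta$. Hence $\Delta/8<s<15\Delta$, which gives all three inequalities. ∎

Our query algorithms run the probes for all $\mu\in\mathcal M$ and run a corner procedure at all four corners. They discard every resulting pair that is not bichromatic or not in $R$, and return the shortest remaining pair. It suffices to show that one good pair is generated.

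## 4. The corner case

### 4.1 Removing the colors

Take $o$ and $s$ from the corner case, and any axis-parallel grid of *cells* of side $s$. Subdivide cells into *tiles* of side $s/32$, and tiles into *pixels* of side $u=s/K$. All these squares are half-open. The *patch* is the $161\times161$ block of cells centered on the cell containing $o$. It contains $a$ and $b$, and has $O(1)$ tiles.

A tile has diameter at most $s/16<\Delta$, so its points in $S\cap R$ all have one color. Hence $a$ and $b$ lie in different tiles $A$ and $B$, and **every pair in $(S\cap R\cap A)\times(S\cap R\cap B)$ is bichromatic**.

We try all pairs of tiles. Exchanging names or axes if necessary, assume a vertical line separates $A$, on the left, from $B$. A *row* is a horizontal strip of pixels.

Let $a'$ be the rightmost point of $S\cap R\cap A$ in the row of $a$. Let $b'$ be the leftmost point of $S\cap R\cap B$ in the row of $b$. Passing to $a',b'$ does not increase the horizontal difference, and increases the vertical difference by at most $2u$. Thus
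$$\|a'-b'\|\le\Delta+2u,\qquad\text{where}\quad 4u<60\Delta/K\le\varepsilon\Delta. \tag{3}$$

This gives a **simple corner procedure**: find these extreme points in all rows with $O(K)$ extreme queries, and try all $O(K^2)$ pairs. We use it for Theorem 2. For Theorem 1 we precompute most of this work.

### 4.2 A structure for one patch

**Lemma 6.** Let $U,V$ be point sets separated by a vertical line, with $k$ points in total. With $O(k^2)$ space, the shortest pair in $(U\cap R)\times(V\cap R)$ can be found in $O(\log k)$ time.

*Proof.* Let $U$ be on the left. Build a balanced binary tree on $U\cup V$ in $y$-order. At a node $v$ with $k_v$ points, store the following.

First, tabulate the shortest pair $(p,q)\in U\times V$ within the node subject to $x_p\ge x_1$ and $x_q\le x_2$. There are $O(k_v^2)$ combinatorially different choices of $x_1,x_2$.

Second, consider pairs with $p\in U$ in the lower child and $q\in V$ in the upper child. Here $p\le q$ coordinatewise. Replace $p$ by a coordinatewise maximal $U$-point of the lower child that dominates it. Replace $q$ by a minimal $V$-point of the upper child that it dominates. The new bounding box lies in the old one, so containment in $R$ is preserved and the length does not grow.

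The maximal points form a staircase, on which the conditions $x\ge x_1$, $y\ge y_1$ select an interval. Likewise, $x\le x_2$, $y\le y_2$ select an interval of the minimal points. A pair from the two staircases lies in $R$ exactly when both its points are selected. Store the matrix of distances between the staircases by (F1). Treat pairs with $p$ in the upper child and $q$ in the lower child symmetrically.

Finally, store tables of size $O(k)$ converting global coordinate ranks into positions in this node's lists. The total space is $O(\sum_v(k_v^2+k))=O(k^2)$.

A query finds its four global ranks and descends from the root. It stops at a node whose $y$-span misses $[y_1,y_2]$. At a node whose span is contained in $[y_1,y_2]$, it uses the first table and stops. At any other node it queries the two matrices and visits both children. This accounts for every pair and visits $O(\log k)$ nodes, each in constant time. ∎

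**Lemma 7.** Suppose a patch has $m$ pixels containing points of $S$. With $O(Km)$ additional space, a corner procedure for this patch runs in $O(\log K)$ time plus $O(1)$ extreme queries. In the corner case it generates a bichromatic pair in $R$ of length at most $(1+\varepsilon)\Delta$.

*Proof.* Fix tiles $A,B$ as above. Let $A^\circ$ consist of the rightmost point of $S\cap A$ in each row, and $B^\circ$ of the leftmost point of $S\cap B$ in each row. These sets do not depend on $R$, and their total size is at most $\min(K,m)$. Store them by Lemma 6.

For every occupied pixel of $A$, with center $z$, build two structures (F2). One holds the points of $B^\circ$ in higher rows, and the other those in lower rows. The weight of a point is its distance to $z$. Do the same with $A$ and $B$ exchanged. The total space is $O(Km)$.

Call the at most two rows containing the heights $y_1,y_2$ *boundary rows*. At query time, locate them by binary search. In each, find the rightmost point of $S\cap R\cap A$ and the leftmost point of $S\cap R\cap B$. Call these at most four points *special*, and locate their pixels by binary search.

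Suppose the row of $a$ is not a boundary row. Then its heights lie within $[y_1,y_2]$. Its representative in $A^\circ$ has $x$-coordinate between $x_a$ and $x_b$, so it lies in $R$ and equals $a'$. The same reasoning applies to $b'$. We cover three cases.

1. *Neither $a'$ nor $b'$ is in a boundary row.* Lemma 6 returns a pair of length at most $\|a'-b'\|$.
2. *Both are in boundary rows.* We try all pairs of special points.
3. *Exactly one is in a boundary row.* We query both structures at the pixel of every special point. Say $a'$ is special and $b'\in B^\circ$ is in a higher row; the other configurations are symmetric. The query $x\le x_2$, $y\le y_2$ returns a point $b''$ with $\|z-b''\|\le\|z-b'\|$. This point dominates $a'\in R$, so it lies in $R$. Since $\|z-a'\|\le u$, we get $\|a'-b''\|\le\|a'-b'\|+2u$.

In every case we generate a pair in $(S\cap R\cap A)\times(S\cap R\cap B)$ of length at most $\Delta+4u$. Now apply (3). ∎

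### 4.3 Storing all necessary patches

For each $(o,i)$, let $s(o,i)$ be the power of two in $(r_i(o)/2,r_i(o)]$. Take the patch about $o$ in the grid $s(o,i)\mathbb Z^2$. Store each distinct patch once, with a pointer from every $(o,i)$ that produces it. Let $m_P$ be the number of occupied pixels of patch $P$.

**Lemma 8.** $\sum_Pm_P=O(n\log K)$.

*Proof.* Order $S$ by farthest-first traversal under $d$ [6]. Let $\lambda(p)$ be the distance from $p$ to the set of earlier points, with $\lambda=\infty$ for the first point. These values are nonincreasing, and:

- distinct points satisfy $d(p,q)\ge\min(\lambda(p),\lambda(q))$;
- for every $u>0$, each point of $S$ is at distance less than $u$ from a point with $\lambda\ge u$.

Let $P$ have cell side $s$, and put $u=s/K$. Let $P^+$ be $P$ with one more ring of cells, and put
$$Z_P=\{p\in S\cap P^+:\lambda(p)\ge u\}.$$
Every point of $S\cap P$ is at distance less than $u$ from $Z_P$, so $m_P\le9|Z_P|$.

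If $(o,i)$ produces $P$, then $P$ contains $o$ and a point at distance $r_i(o)\in[s,2s)$ from $o$. Since $s>2u$, this forces $|Z_P|\ge2$. At most one point of $P^+$ has $\lambda\ge163s$. Hence at least half the points of $Z_P$ satisfy
$$s/K\le\lambda(p)<163s.$$
A fixed point satisfies this for $O(\log K)$ powers of two $s$. For each such $s$, it belongs to $P^+$ for at most $163^2$ patches. Summing proves the lemma. ∎

### 4.4 Proof of Theorem 1

If $\varepsilon<n^{-3}$, tabulate the exact answers for all $O(n^4)=O(\varepsilon^{-1}n)$ rectangles in rank space. Each entry is computed from the four rectangles one step smaller and the pairs having this rectangle as their bounding box. Queries take $O(\log n)$ time.

Otherwise $\log K=O(\log n)$. Store:

- the radii and the structure of Lemma 1, in $O(n\log n)$ space;
- the patch structures, in $O(Kn\log K)$ space by Lemmas 7 and 8;
- the $N=O(Kn\log n)$ candidates, using the corresponding part of Lemma 2.

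A query makes twenty probes. At each corner $c$, it finds an owner of $\{p_c,q_c\}$ by scanning $O(\log n)$ radii, follows the pointer to the patch, and applies Lemma 7. Lemmas 4, 5 and 7 prove correctness. All work outside the probes takes $O(\log n)$ time. This gives the three pairs of bounds.

To avoid word packing in (c), replace (F1) by a segment tree in one dimension, and by a sparse table of segment trees in two dimensions. Each use of (F1) then costs $O(\log n)$, and the patch structures grow by a factor $O(\log K)$. Both changes fit within (c).

It remains to build (c).

- Each radius is a coordinate difference. It is found by four binary searches in the sorted coordinate lists, using a range-counting tree.
- Each candidate needs one extreme query.
- Duplicate patches are removed by sorting.
- The occupied pixels of $P$ are found by recursively quartering its nonempty cells, with $O(m_P\log K)$ extreme queries. A further $O(m_P)$ queries find the row and column representatives.
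- The tables of Lemma 6 are filled by prefix minima. All remaining search structures are built in time within a polylogarithmic factor of their size.

The total time is $Kn\log^{O(1)}n$. ∎

## 5. Linear space

Here $\tilde O$ hides factors $\log^{O(1)}n$.

### 5.1 Searching points that are not stored

The next lemma is a form of the Hellman and Fiat–Naor inversion method [8, 5]; see [10, 11] for related variants. We include a proof for the parameters we need.

**Lemma 9.** Let $M$ be prime and $2\le\sigma\le\log^{O(1)}M$. Suppose every value of $f:\mathbb Z_M\to\mathbb Z_M$ has at most $\sigma$ preimages. There is an index of $O((M/\sigma)\log M)$ words that lists any $f^{-1}(v)$ using $\log^{O(1)}M$ time and evaluations of $f$.

*Proof.* We may assume $M$ is large. Put $m=\lfloor M/(16\sigma^3)\rfloor$.

To build one *table*, choose a uniformly random polynomial $h$ over $\mathbb Z_M$ of degree less than $2\sigma$. Its values are uniform and $2\sigma$-wise independent. Choose $m$ independent uniform starting points. Each generates a *chain* $z_0,\dots,z_\sigma$ by $z_{j+1}=h(f(z_j))$. Store $h$ and the pairs $(z_\sigma,z_0)$ in sorted order.

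To search for $v$, start at $h(v)$ and iterate $h\circ f$ at most $\sigma$ times. At the first stored endpoint encountered, regenerate one chain with that endpoint, output its elements $z$ with $f(z)=v$, and stop.

Call a chain *clean* if its $f$-values are distinct and occur on no other chain. If $z=z_j$ lies on a clean chain and $j<\sigma$, the search for $f(z)$ follows that chain to its end and outputs $z$.

Fix $z$, a chain and a position $j<\sigma$. Each sequence with distinct $f$-values occurs as this chain with probability exactly $M^{-\sigma-1}$. Among the $M^\sigma$ sequences with $z_j=z$, the fraction with a repeated $f$-value is at most $\binom{\sigma+1}{2}\sigma/M\le1/16$.

Condition on a sequence without repetitions, and expose a second chain. Until an $f$-value repeats within the two chains, each new element is uniform, since at most $2\sigma$ values of $h$ are used. A repetition therefore has probability at most
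$$(\sigma+1)(2\sigma+1)\sigma/M\le6\sigma^3/M.$$
A union bound over the other chains gives
$$\Pr[z_j=z\text{ and the chain is clean}]\ge\frac1M\cdot\frac{15}{16}\cdot\frac{10}{16}>\frac1{2M}.$$

For fixed $z$, these events are disjoint over chains and positions. One table thus finds $z$ with probability at least $m\sigma/(2M)=\Omega(\sigma^{-2})$. By a union bound, some choice of $O(\sigma^2\log M)$ tables finds every $z$. Each table has $O(m+\sigma)=O(m)$ words. Search all tables and remove duplicates. ∎

The following is a semigroup version of the implicit range searching of [1].

**Lemma 10.** Consider items $1,\dots,N$, where $n\le N\le n^{O(1)}$. Each has a point in $\mathbb R^3$, computable in $\tilde O(1)$ time, and a value in a commutative semigroup. Values occupy $w$ words and can be computed and added in $\tilde O(w)$ time. Then an index of $O(N/\log^2N)$ words returns the sum of the values in any box in $\tilde O(w^2)$ time.

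*Proof.* Put $\sigma=\lceil\log_2^5N\rceil$. Form a three-level range tree by median splits. At every level, a node with at most $\sigma$ items becomes a *bucket*, with no children and no associated tree. Store the nodes and splitting keys, but not the bucket contents.

Each item lies in at most $L=O(\log^2N)$ buckets, and each bucket has $\Omega(\sigma)$ items. There are therefore $O(NL/\sigma)$ nodes. Given an item, we can list its buckets in a fixed order in $\tilde O(1)$ time by descending the trees.

Choose a prime $NL\le M\le2NL$, and identify the pairs $(z,l)$, where $z$ is an item and $1\le l\le L$, with distinct elements of $\mathbb Z_M$. Say that $(z,l)$ *refers to* the $l$-th bucket containing $z$, if there is one. At each bucket, store as its name one pair referring to it.

Let $f$ send each referring pair to the name of its bucket and fix all other elements. Every value has at most $\sigma$ preimages. Lemma 9 now lists any bucket in $\tilde O(1)$ time, using
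$$O(NL\log N/\sigma)=O(N/\log^2N)$$
words.

Store the sum at each third-level node having at least $w\sigma$ items. The trees are balanced, so there are $O(NL/(w\sigma))$ such nodes. Their sums occupy $O(NL/\sigma)$ words.

A box decomposes into $\tilde O(1)$ third-level nodes wholly inside it, together with items from $\tilde O(1)$ buckets, which we test individually. Use stored sums where available, and enumerate the other nodes through their buckets. We evaluate $\tilde O(w)$ items, at cost $\tilde O(w)$ each. ∎

### 5.2 Proof of Theorem 2

**Basic operations.** Store $S$ in both coordinate orders. Apply Lemma 10 to $S$ itself to support range counting and extreme queries in $\tilde O(1)$ time. As in Section 4.4, any radius $r_i(p)$, and hence any candidate with given indices, is then computable in $\tilde O(1)$ time.

For the corner case, use the simple procedure of Section 4.1, with $s=r$ and the grid's origin at $o$. It needs no further storage and takes $\tilde O(K^2)$ time.

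**A constant-factor estimate.** For $K=64$ there are $O(n\log n)$ index triples $(p,i,j)$. Apply Lemma 10 to them, where addition keeps the shorter candidate and a nonexistent candidate has infinite length. This supports probes in $\tilde O(1)$ time with $O(n/\log n)$ additional space. By Lemmas 4 and 5 and (3), we obtain in $\tilde O(1)$ time a number $\widehat\Delta\in[\Delta,2\Delta]$.

**Scales.** Lemma 8 with $K=64$ shows that there are only $O(n)$ distinct values $s(p,i)$. Store them in sorted order. Then $s(p,i)$ is the largest stored value not exceeding $r_i(p)$, so it is computable in $\tilde O(1)$ time.

**Refinement.** If $\varepsilon<1/n$, answer by brute force in $O(n^2)=O(\varepsilon^{-2})$ time. For each of the $O(\log n)$ remaining values of $K$, build the following index for up-candidates, and its three symmetric versions.

The item $(p,i)$ has the point $(x_p,y_p,s(p,i))$. Its value is a vector with $9K$ entries. Among the up-candidates $(p,q)$ generated by $(p,i)$ with length at most $t\,s(p,i)/K$, entry $t$ holds the one with the lowest $q$. The entry is empty if there is none. Addition is entrywise and keeps the candidate with the lower second point.

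A value is computed in $\tilde O(K)$ time by generating the at most $2K$ candidates, sorting them by length and taking prefix minima. Lemma 10 gives $O(n/\log n)$ space and $\tilde O(K^2)$ query time. All values of $K$ together take $O(n)$ space.

At query time, consider every $\mu\in\mathcal M$ and each of the $O(1)$ stored scales $s\in[\widehat\Delta/16,3\widehat\Delta/2]$. Compute the sum over
$$[x_1+\mu,x_2-\mu]\times[y_1,\infty)\times\{s\},$$
and add all its entries to the generated pairs. Do the same in the other three directions.

To prove correctness in the probe case, take the candidate $(a,b')$ from the proof of Lemma 4, generated by $(a,i)$. Since $\Delta/4\le r_i(a)\le3\Delta/2$, its scale $s=s(a,i)$ satisfies $\Delta/8<s\le3\Delta/2$. This scale is therefore considered.

Put $t=\lceil K\|a-b'\|/s\rceil$, which is at most $9K$. Entry $t$ of the sum is a candidate $(p,q)$ with $y_q\le y_{b'}\le y_2$, so it satisfies (1). Moreover,
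$$\|p-q\|\le\|a-b'\|+s/K\le(1+3/K)\Delta\le\min\{\mu,(1+\varepsilon)\Delta\}.$$
By (2), it lies in $R$. ∎

## 6. The exact uncolored problem

*Proof of Theorem 3.* Give each point its own color. Lemmas 3 and 5 are unchanged.

Redefine the candidates as follows. For each $(p,i)$, put $r=r_i(p)$ and cover the $d$-ball of radius $2r$ about $p$ by $256$ closed squares of side $r/4$. In each square, take the lowest point $q\ne p$ with $y_q\ge y_p$, and make $(p,q)$ an up-candidate. The other directions are symmetric. There are $O(n\log n)$ candidates, each computable from its radius by one extreme query.

In the probe case, assume as before that $a$ is at least $\mu\ge2\Delta$ from both vertical sides and that $y_b\ge y_a$. Let $r$ be the owner's radius. Since $d(a,b)\le2r$, one of the squares contains $b$. Its candidate $(a,b')$ satisfies
$$y_a\le y_{b'}\le y_b,\qquad |x_{b'}-x_a|\le\Delta+r/4\le\mu.$$
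So $b'\in R$. But $\|b-b'\|\le r/2\le3\Delta/4$, which forces $b'=b$ by the definition of $\Delta$. Thus $(a,b)$ is itself a candidate satisfying (1). The probe returns a pair of length at most $\Delta$, which lies in $R$ by (2) and is therefore optimal.

In the corner case, use the patch with $s=r$ and origin $o$, where $o$ and $r$ are as in Lemma 5. Each tile has diameter less than $\Delta$, so it contains at most one point of $S\cap R$. One extreme query per tile finds $O(1)$ points that include $a$ and $b$, and we try all pairs.

A query therefore consists of $O(1)$ probes, $O(1)$ extreme queries and $O(\log n)$ radius look-ups. Storing the radii and using Lemmas 1 and 2(a,b) gives the first two bounds. Computing radii and candidates on demand and using Lemma 10, as in Section 5.2, gives the third. ∎

Theorem 3 comes within a factor $\log^\delta n$ in query time of the $O(n\log n)$ space and $O(\log n)$ time that Bae and Smid [2] asked for on arbitrary rectangles. It does not settle that question.
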